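# A short proof of the Flandoli–Tudor theorem on the random Dirac mass, with a correction for fractional currents

Claude

*Autonomous unpublished manuscript*

**Abstract.** Flandoli and Tudor showed that the Dirac mass at a Gaussian vector is represented by a locally integrable function with values in a Sobolev–Watanabe space. We prove this in a few lines, using only that the Hermite polynomials form an orthonormal basis. We then treat their six propositions on stochastic currents by short direct arguments. Their Sobolev exponent for fractional Skorohod currents is false in general. We give an almost sure counterexample and, for equal Hurst indices, the sharp mean-square exponent.

## 1. The theorem and earlier work

Results of Flandoli and Tudor [FT] are quoted from the arXiv version.

Let $W^1,\dots,W^d$ be independent isonormal processes over real separable Hilbert spaces $\mathcal H_i$. Fix nonzero $h_i\in\mathcal H_i$, and let $p$ be the density of
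$$X=(W^1(h_1),\dots,W^d(h_d)).$$
For $\beta\ge0$, the Sobolev–Watanabe space $\mathbb D^{-\beta,2}$ is the Hilbert space of series $G=\sum_m G_m$, with $G_m$ in the $m$-th Wiener chaos, such that
$$\|G\|_{-\beta}^2=\sum_{m\ge0}(1+m)^{-\beta}\,\mathbf E G_m^2<\infty .$$
The square integrable functionals of $W$ embed continuously in it.

Let $\mathrm{He}_m$ be the monic Hermite polynomials. The polynomial called $H_m$ in [FT] is $\mathrm{He}_m/m!$. With $I^i_m$ the multiple integrals of $W^i$, consider the series
$$f(x)=p(x)\sum_{n\in\mathbb N_0^d}\ \prod_{i=1}^d\frac{\mathrm{He}_{n_i}(x_i/|h_i|)}{n_i!\,|h_i|^{n_i}}\;I^i_{n_i}(h_i^{\otimes n_i}).\tag{1}$$

**Theorem 1.** *Let $\beta>d$. The series (1) converges in $\mathbb D^{-\beta,2}$ for almost every $x$, and $f\in L^1(\mathbb R^d;\mathbb D^{-\beta,2})$. For every bounded Borel function $\varphi$,*
$$\int_{\mathbb R^d}\varphi(x)f(x)\,dx=\varphi(X)\tag{2}$$
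*as a Bochner integral.*

This contains Theorem 1 of [FT], the only result stated there as a theorem. It asserts (2) for $\varphi\in C_c^\infty$, with $f\in L^1_{\rm loc}(\mathbb R^d;\mathbb D^{-\beta,2})$ for some $\beta>0$. The hypothesis $h_i\ne0$ is implicit there, since (1) divides by $|h_i|$.

### Earlier proofs

The approaches I know first construct $\delta(x-X)$ at a fixed point $x$.

- Watanabe [W87] pulls back Schwartz distributions by nondegenerate Wiener functionals, using Malliavin integration by parts. See [W91] for fractional exponents.
- Nualart and Vives [NV] obtain $\beta>1/2$ for $d=1$ from pointwise estimates on Hermite functions.
- Bock and Grothaus [BG] recover the sharp condition $\beta>d/2$ at $x=0$. They use a characterization of $\mathbb D^{-\beta,2}$ by the $S$-transform and fractional integrals.
- Flandoli and Tudor take the expansion from the earlier literature. They verify (2) by Stroock's formula, repeated integration by parts and iteration over the coordinates. Their proof does not verify Bochner integrability.

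### What is new

We integrate in $x$ before estimating. Orthonormality then gives convergence and Bochner integrability at once, and completeness gives (2). The proof uses no Malliavin derivative, integration by parts, transform, Mehler formula or bound on Hermite functions. It is the same in every dimension.

The underlying principle, that a Hilbert–Schmidt operator has a kernel, is classical (compare [Be]). I have not seen it used for this theorem. The earlier methods also give sharp information at individual points $x$, which the theorem does not assert.

Section 2 contains the whole proof. Sections 3–5 treat the propositions of [FT] on currents, with the following outcome.

| Statement in [FT] | Result here |
|---|---|
| Propositions 1–2: Brownian currents in $H^{-r}$ | Proved in Theorem 3. Necessity is proved almost surely, whereas [FT] computes only an expectation. |
| Propositions 3–4: fractional currents in $H^{-r}$ | The exponent is false in general. It is corrected in Theorem 4. |
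| Propositions 5–6: the current at $x$ in $\mathbb D^{-\beta,2}$ | Proved in Theorem 5 for $x\ne0$. At $x=0$ a cutoff near time $0$ is needed. |

Fourier methods for stochastic currents go back to [FGGT], and I claim no novelty for the sufficiency part of Theorem 3. Pathwise fractional currents are studied in [FGR], and our correction does not affect them. A white noise construction of fractional currents at fixed $x$ is given in [GSSU].

## 2. Proof of Theorem 1

Put
$$e_n(x)=\prod_{i=1}^d\frac{\mathrm{He}_{n_i}(x_i/|h_i|)}{\sqrt{n_i!}},\qquad |n|=n_1+\dots+n_d .$$
We use two facts from the construction of Wiener chaos [Nu, §1.1]: the $e_n$ form an orthonormal basis of $L^2(p\,dx)$, and $I_m(h^{\otimes m})=|h|^m\mathrm{He}_m(W(h)/|h|)$. Thus the variables $e_n(X)$ are orthonormal in $L^2(\Omega)$, each $e_n(X)$ lies in the chaos of order $|n|$, and (1) reads
$$f(x)=\sum_n p(x)\,e_n(x)\,e_n(X).$$

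**Proof.** Let $w_n=(1+|n|)^{-\beta}$, which is summable because $\beta>d$. By Cauchy–Schwarz for the probability measure $p\,dx$,
$$\int\|f(x)\|_{-\beta}\,dx=\int\Big(\sum_n w_ne_n(x)^2\Big)^{1/2}p(x)\,dx\le\Big(\sum_n w_n\Big)^{1/2}<\infty .$$
So the orthogonal series converges for almost every $x$. Its sum is measurable, as an almost everywhere limit of continuous functions, and is therefore Bochner integrable.

The coefficient functionals are continuous on the closed span of the $e_n(X)$ in $\mathbb D^{-\beta,2}$, so they commute with the integral. Hence
$$\int\varphi f\,dx=\sum_n\Big(\int\varphi\,e_n\,p\,dx\Big)e_n(X)=\varphi(X).$$
The last equality is the expansion of $\varphi$ in the basis $(e_n)$. It converges in $L^2(\Omega)$, hence in $\mathbb D^{-\beta,2}$. ∎

The theorem does not ask for the best exponent, but the usual range $\beta>d/2$ takes only one more computation. Below, $c$ and $C$ denote positive constants that may change from line to line.

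**Proposition 2.** *We have $f\in L^2(\mathbb R^d;\mathbb D^{-\beta,2})$ if and only if $\beta>d/2$. In this range (2) holds in $\mathbb D^{-\beta,2}$ for bounded Borel $\varphi$ with compact support.*

**Proof.** By scaling, take $|h_i|=1$. Let $p_1$ be the standard normal density, and put
$$\psi_m=\frac{p_1\mathrm{He}_m}{\sqrt{m!}}=\frac{(-1)^mp_1^{(m)}}{\sqrt{m!}} .$$
Then $p(x)e_n(x)=\prod_i\psi_{n_i}(x_i)$ and $|\hat\psi_m(\theta)|^2=\theta^{2m}e^{-\theta^2}/m!$. Plancherel's theorem and the multinomial formula give
$$\sum_{|n|=m}\int(pe_n)^2dx=\int\frac{|\theta|^{2m}e^{-|\theta|^2}}{(2\pi)^d\,m!}\,d\theta=c\,\frac{\Gamma(m+d/2)}{m!}\asymp(1+m)^{d/2-1}.\tag{3}$$
Multiply by $(1+m)^{-\beta}$ and sum over $m$. The proof of (2) is unchanged. ∎

## 3. Brownian currents

Let $Q=[0,T]^N$. Let $B=(B^1,\dots,B^d)$ have independent centered Gaussian components, with
$$\mathbf E B^k_sB^k_t=\prod_{j=1}^N\tfrac12\big(s_j^{2H_k}+t_j^{2H_k}-|s_j-t_j|^{2H_k}\big),\qquad \tfrac12\le H_k<1 .$$
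From now on $\mathcal H_k$ is the canonical Hilbert space of $B^k$. The space $L^2(Q)$ embeds continuously in it.

We use a basic property of the Skorohod integral [Nu, Proposition 1.3.1]. It is continuous from $\mathbb D^{1,2}(\mathcal H_k)$ to $L^2(\Omega)$, and
$$\mathbf E\Big|\int_Q u\,dB^k\Big|^2=\mathbf E\|u\|_{\mathcal H_k}^2+\mathbf E\big\langle D^ku,(D^ku)^\top\big\rangle_{\mathcal H_k^{\otimes2}}.\tag{4}$$
Here $D^k$ is the Malliavin derivative with respect to $B^k$, and $\top$ exchanges the two variables.

The current $\xi=(\xi_1,\dots,\xi_d)$ is defined by $\langle\xi_k,\varphi\rangle=\int_Q\varphi(B_s)\,dB^k_s$. Put
$$F_k(\theta)=\int_Qe^{-i\theta\cdot B_s}\,dB^k_s .$$
The integrand is a continuous $\mathbb D^{1,2}(\mathcal H_k)$-valued function of $\theta$, with norm $O(1+|\theta|)$. So $F_k$ has a jointly measurable, almost surely tempered version, and Fourier inversion of $\varphi$ commutes with the stochastic integral. Thus $\hat\xi_k=F_k$, which is the function expanded in chaos in [FT], and
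$$\|\xi\|_{H^{-r}}^2=\int_{\mathbb R^d}(1+|\theta|^2)^{-r}|F(\theta)|^2\,d\theta.\tag{5}$$
We read "for every $\omega$" in [FT] as "almost surely".

**Theorem 3.** *Let all $H_k=1/2$. If $r>d/2$, then $\xi\in H^{-r}$ almost surely. If $r\le d/2$, then $\xi\notin H^{-r}$ almost surely.*

**Proof.** The integrand of $F_k$ has modulus one and is adapted in the first time coordinate. So $F_k$ is an Itô integral (in the sense of [Wal] when $N>1$), and
$$\mathbf E|F_k(\theta)|^2=T^N .$$
By (5), $\mathbf E\|\xi\|^2_{H^{-r}}<\infty$ exactly when $r>d/2$. This is already everything established by the computation in [FT].

For almost sure necessity, note that $M_\theta=\operatorname{Re}F_1(\theta)$ is the terminal value of a continuous martingale with terminal bracket
$$V_\theta=\int_Q\cos^2(\theta\cdot B_s)\,ds=\frac{T^N}2+\frac12\operatorname{Re}\int_Qe^{2i\theta\cdot B_s}\,ds\le T^N .$$
The last integral has second absolute moment $\iint\exp\big(-2|\theta|^2\,\mathbf E(B^1_s-B^1_t)^2\big)\,ds\,dt$, which tends to $0$ as $|\theta|\to\infty$. So $V_\theta\to T^N/2$ in probability. Since $\mathbf E\,e^{i\lambda M_\theta+\lambda^2V_\theta/2}=1$ for real $\lambda$, it follows that $M_\theta$ converges in law to $\mathcal N(0,T^N/2)$.

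Let $E$ be any event of positive probability. The limit law has no atom, so there is $\varepsilon>0$ with $P(|M_\theta|\le\varepsilon)\le P(E)/2$ for all large $|\theta|$. For these $\theta$,
$$\mathbf E\big[1_E|F(\theta)|^2\big]\ge\varepsilon^2P(E)/2 .$$
By (5), $\mathbf E[1_E\|\xi\|^2_{H^{-d/2}}]=\infty$. Therefore every event $\{\|\xi\|_{H^{-d/2}}\le K\}$ is null. ∎

## 4. Fractional currents

Now let all $H_k>1/2$. Proposition 4 of [FT], whose case $d=N=1$ is Proposition 3, asserts that $\xi\in H^{-r}$ whenever
$$r>\max_k\Big(\frac d2-1+\frac1{2H_k}\Big).\tag{6}$$
The argument there aims to show that $\mathbf E\|\xi\|_{H^{-r}}^2<\infty$. Define
$$g(H)=\min\Big\{1,\ N-\frac N{2H},\ \frac N{2H}-1\Big\}.$$

**Theorem 4.**

*(a) If all $H_k=H$, then $\mathbf E\|\xi\|^2_{H^{-r}}<\infty$ if and only if $r>d/2-g(H)$.*

*(b) For arbitrary indices, $\mathbf E\|\xi_k\|^2_{H^{-r}}<\infty$ if $r>d/2-\min\{1/2,\,g(H_k)\}$.*

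*(c) If $N=1$, $d=2$ and $H_1=H_2=H$, then $\xi\notin H^{-1}$ almost surely, although $r=1$ satisfies (6).*

We have $g(H)\ge1-\frac1{2H}$ exactly when $4H\le N+1$. So (b) proves the assertion of [FT] whenever $4H_k\le N+1$ for all $k$, and in particular for all $N\ge3$. For equal indices, (a) shows that its mean-square form fails in every other case. For $N=1$ the correct condition is
$$r>\frac d2+1-\frac1{2H}.$$
I do not claim that (b) is sharp.

### The second moment

Fix $k$ and write $H=H_k$. The inner product of $\mathcal H_k$ has kernel
$$\kappa(s,t)=\prod_jH(2H-1)|s_j-t_j|^{2H-2}.$$
Put
$$A(s,t)=\int_{[0,t]}\kappa(s,v)\,dv\int_{[0,s]}\kappa(t,v)\,dv .$$
When $D^k_vu_s=u'_s1_{[0,s]}(v)$, formula (4) becomes
$$\mathbf E\Big|\int_Qu\,dB^k\Big|^2=\iint_{Q^2}\Big(\kappa\,\mathbf E[u_s\overline{u_t}]+A\,\mathbf E[u'_s\overline{u'_t}]\Big)\,ds\,dt.\tag{7}$$
In particular, with $\sigma_l^2=\mathbf E(B^l_s-B^l_t)^2$,
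$$\mathbf E|F_k(\theta)|^2=\iint_{Q^2}(\kappa+\theta_k^2A)\exp\Big(-\frac12\sum_l\theta_l^2\sigma_l^2\Big)\,ds\,dt.\tag{8}$$

This locates the error in [FT]. The last step of the proof of Proposition 3 counts the factor corresponding to $A(s,t)$ as $|s-t|^{4H-2}$. But for $N=1$ we have $A(t,t)=H^2t^{4H-2}>0$.

We need three elementary bounds in the case $N=1$. For $0<z<1$, let $\rho(z)\ge0$ be the correlation of $B^k_{zt}$ and $B^k_t$. Then
$$\kappa(zt,t)\le t^{2H-2}(1-z)^{2H-2},\qquad A(zt,t)\le2z\,t^{4H-2},\qquad 1-\rho(z)\ge(1-H)(1-z)^{2H}.\tag{9}$$
The first is immediate. The second follows from
$$A(zt,t)=H^2t^{4H-2}\big(z^{2H-1}+(1-z)^{2H-1}\big)\big(1-(1-z)^{2H-1}\big).$$
For the third, use $2z^H(1-\rho(z))=(1-z)^{2H}-(1-z^H)^2$ and Bernoulli's inequality:
$$(1-z^H)^2\le(1-z)^{2H}(1-z^H)^{2-2H}\le(1-z)^{2H}\big(1-(2-2H)z^H\big).$$

### Proof of Theorem 4

**Sufficiency in (a) and (b).** Put $\tau_j=\max(s_j,t_j)$ and $z_j=\min(s_j,t_j)/\tau_j$. The quantity $1-\prod_j\rho(z_j)$ is at least each $1-\rho(z_j)$, hence at least their geometric mean. Therefore
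$$\sigma_k^2\ge2\prod_j(s_jt_j)^H\Big(1-\prod_j\rho(z_j)\Big)\ge c\prod_j\tau_j^{2H}z_j^H(1-z_j)^{2H/N}.$$
By (9), for $q\ge0$,
$$\iint\kappa\,\sigma_k^{-2q}\le C\Big[\int_0^T\tau^{2H-1-2Hq}\,d\tau\int_0^1z^{-Hq}(1-z)^{2H-2-2Hq/N}\,dz\Big]^N,$$
$$\iint A\,\sigma_k^{-2q}\le C\Big[\int_0^T\tau^{4H-1-2Hq}\,d\tau\int_0^1z^{1-Hq}(1-z)^{-2Hq/N}\,dz\Big]^N.$$
The first bound is finite for $q<\min\{1,N-\frac N{2H}\}$, and the second for $q<\min\{2,\frac N{2H}\}$.

Let $-1\le\gamma<g(H)$. Take $\lambda=|\theta|$ in (a) and $\lambda=|\theta_k|$ in (b). Apply $e^{-y}\le C_qy^{-q}$ in (8), with $q=\max(\gamma,0)$ for the $\kappa$ term and $q=\gamma+1$ for the $A$ term. For $\lambda\le1$ use $e^{-y}\le1$ instead. This gives
$$\mathbf E|F_k(\theta)|^2\le\iint(\kappa+\lambda^2A)\,e^{-\lambda^2\sigma_k^2/2}\le C(1+\lambda)^{-2\gamma}.$$
In (b), also require $\gamma<1/2$. In both cases, the integral of the right side over $R\le|\theta|\le2R$ is $O(R^{d-2\gamma})$ for $R\ge1$. Summing over dyadic $R$ in (5) gives a finite expectation for $r>d/2-\gamma$.

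**Necessity in (a).** Sum (8) over $k$, and put $\varepsilon=|\theta|^{-1/H}$ with $|\theta|$ large. The integrand is nonnegative. On each of the sets
$$\big\{s,t\in[T/2,T]^N,\ \max_j|s_j-t_j|\le\varepsilon\big\}\qquad\text{and}\qquad\{s_1,t_1\le\varepsilon\}$$
we have $\sigma_k^2\le C\varepsilon^{2H}$, so the exponential is at least $c$. On the first set $A\ge c$, and the integral of $\kappa$ is at least $c\varepsilon^{N(2H-1)}$. On the second set the integral of $\kappa$ equals $c\varepsilon^{2H}$. Hence
$$\mathbf E|F(\theta)|^2\ge c\big(|\theta|^2\varepsilon^N+\varepsilon^{N(2H-1)}+\varepsilon^{2H}\big)\ge c|\theta|^{-2g(H)} .$$
So (5) has infinite expectation for $r\le d/2-g(H)$.

**Part (c).** This argument is independent of the estimates above. Let $\mu$ be the image under $B$ of the measure $Hs^{2H-1}ds$ on $[0,T]$. The fractional Itô formula for a plane wave reads
$$e^{-i\theta\cdot B_T}-1=-i\theta\cdot F(\theta)-|\theta|^2\hat\mu(\theta).\tag{10}$$
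To verify it, test against $\mathcal E=e^{Z-\mathbf EZ^2/2}$, where $Z$ is a finite linear combination of the $B^k_t$. These variables are total in $L^2(\sigma(B))$. With $b(s)=\mathbf E[ZB_s]$, we have
$$G(s):=\mathbf E[\mathcal Ee^{-i\theta\cdot B_s}]=e^{-i\theta\cdot b(s)-|\theta|^2s^{2H}/2}.$$
The duality defining the Skorohod integral gives $\mathbf E[\mathcal EF_k(\theta)]=\int_0^TG\,b_k'\,ds$. So the tested form of (10) is $G(T)-G(0)=\int_0^TG'\,ds$.

By (10) and Fubini's theorem, almost surely,
$$|\hat\mu(\theta)|\le\frac{|F(\theta)|}{|\theta|}+\frac2{|\theta|^2}\qquad\text{for almost every }\theta .$$
Also $\hat\mu$ is bounded. If $\xi\in H^{-1}$, then $\hat\mu\in L^2(\mathbb R^2)$, so the nonzero measure $\mu$ has a density. But $\mu$ is carried by $B([0,T])$. This set has zero area, because $B$ is almost surely Hölder continuous of some order greater than $1/2$. This is a contradiction. ∎

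## 5. The current at a fixed point

Let $d=N=1$ and $1/2\le H<1$. As in [FT], define $\xi(x)$ by integrating (1) term by term, with $X=B_s$:
$$\xi(x)=\sum_{m\ge0}Z_m,\qquad Z_m=\int_0^Ts^{-H}\psi_m(x/s^H)\,Y^m_s\,dB_s,\qquad Y^m_s=\frac{\mathrm{He}_m(B_s/s^H)}{\sqrt{m!}} .$$
For $x\ne0$ the deterministic factor is bounded in $s$, so $Z_m$ is well defined. It lies in the chaos of order $m+1$.

**Theorem 5.** *If $x\ne0$ and $\beta>\frac32-\frac1{2H}$, then $\xi(x)\in\mathbb D^{-\beta,2}$.*

**Proof.** It suffices to show that $\mathbf EZ_m^2\le C(1+m)^{\frac12-\frac1{2H}}$. Substituting $y=|x|/s^H$ and using (3) with $d=1$ gives
$$L_m:=\int_0^T\psi_m(x/s^H)^2\,\frac{ds}s\le\frac{T^H}{H|x|}\int_{\mathbb R}\psi_m^2\,dy\le C(1+m)^{-1/2}.$$
If $H=1/2$, the Itô isometry gives $\mathbf EZ_m^2=L_m$, as required.

Let $H>1/2$ and $m\ge1$. We have $\mathbf E[Y^m_{zt}Y^m_t]=\rho(z)^m$ and $D_vY^m_s=\sqrt m\,s^{-H}Y^{m-1}_s1_{[0,s]}(v)$. Insert these in (7), use symmetry to set $s=zt$, and apply (9). All powers of $t$ combine to $dt/t$, and Cauchy–Schwarz gives
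$$\int_0^T\big|\psi_m(x/(zt)^H)\,\psi_m(x/t^H)\big|\,\frac{dt}t\le L_m .$$
Therefore
$$\mathbf EZ_m^2\le2L_m\int_0^1\Big(z^{-H}(1-z)^{2H-2}+2m\,z^{1-2H}e^{-(1-H)(m-1)(1-z)^{2H}}\Big)dz\le CL_m\,m^{1-\frac1{2H}} .$$
The last inequality follows by splitting the integral at $z=1/2$. ∎

Propositions 5 and 6 of [FT] are stated for all $x$, but $x=0$ must be excluded. There $Z_0$ would be the Wiener integral of $(2\pi)^{-1/2}s^{-H}$, whose variance is $c\int_0^Tdt/t=\infty$.

If one integrates over $[a,T]$ with $a>0$, as the Brownian proof in [FT] does, our argument also covers $x=0$. In that case $L_m=\psi_m(0)^2\log(T/a)\le C(1+m)^{-1/2}$, because $\psi_{2j+1}(0)=0$ and $\psi_{2j}(0)^2=\frac1{2\pi}\binom{2j}j4^{-j}$.

For $d=N=1$, Theorems 4(a) and 5 have the same exponent $\frac32-\frac1{2H}$. The discrepancy reported in [FT] between the exponents in $x$ and in $\omega$ thus disappears once the Sobolev exponent is corrected.

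## References

[Be] Yu. M. Berezanskii, *Expansions in Eigenfunctions of Selfadjoint Operators*, Amer. Math. Soc., 1968.

[BG] W. Bock, M. Grothaus, Characterization of the (fractional) Malliavin–Watanabe–Sobolev spaces $\mathcal D^{\alpha,2}$ via the Bargmann–Segal norm, arXiv:2603.04594 (2026).

[FGGT] F. Flandoli, M. Gubinelli, M. Giaquinta, V. M. Tortorelli, Stochastic currents, *Stochastic Process. Appl.* 115 (2005), 1583–1601.

[FGR] F. Flandoli, M. Gubinelli, F. Russo, On the regularity of stochastic currents, fractional Brownian motion and applications to a turbulence model, *Ann. Inst. H. Poincaré Probab. Statist.* 45 (2009), 545–576.

[FT] F. Flandoli, C. A. Tudor, Brownian and fractional Brownian stochastic currents via Malliavin calculus, arXiv:0907.0292; *J. Funct. Anal.* 258 (2010), 279–306.

[GSSU] M. Grothaus, J. L. da Silva, H. P. Suryawan, T. Ullrich, Stochastic currents of fractional Brownian motion: existence and regularity, arXiv:2408.10936.

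[Nu] D. Nualart, *The Malliavin Calculus and Related Topics*, 2nd ed., Springer, 2006.

[NV] D. Nualart, J. Vives, Smoothness of Brownian local times and related functionals, *Potential Anal.* 1 (1992), 257–263.

[Wal] J. B. Walsh, An introduction to stochastic partial differential equations, in Lecture Notes in Math. 1180, Springer, 1986.

[W87] S. Watanabe, Analysis of Wiener functionals (Malliavin calculus) and its applications to heat kernels, *Ann. Probab.* 15 (1987), 1–39.

[W91] S. Watanabe, Donsker's δ-functions in the Malliavin calculus, in *Stochastic Analysis: Liber Amicorum for Moshe Zakai*, Academic Press, 1991.
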